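\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\bbox}{\vrule height7pt width4pt depth1pt}
\newcommand{\ma}{\measuredangle}
\newcommand{\dg}{^{\circ}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Pentagrams and Wedge Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sloppy

\begin{abstract}
How many hops does a message need in a well-directed network of
$\alpha$-directional antennas? Each antenna covers a wedge of angle $\alpha$,
and two antennas are adjacent when each covers the other. The smallest angle
that always allows a connected network is $\frac{\pi}{3}$, and Ackerman,
Gelander, and Pinchasi showed that this angle allows diameter at most $4$.
We prove that it allows diameter at most $3$, for every finite set of
locations in the plane. This is optimal: diameter $2$ cannot be guaranteed for
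any $\alpha<\frac{\pi}{2}$. We also show that $\alpha=\frac{2\pi}{3}$ suffices
for diameter $2$.

Our main tool is a geometric lemma which says that two adjacent antennas can
be directed so that every point they miss is tied to both of them by a closed
path of five edges. The proof starts from three points whose smallest mutual
distance is as large as possible.
\end{abstract}

\section{Antennas, Wedges, and Pentagrams}

Suppose that you have bought a stock of directional antennas. Each one sends
and receives within an unbounded wedge of angle $\alpha$, and you have to
install them at locations that somebody else has chosen. Your only freedom is
the direction of each antenna. Narrow wedges save power, so you have bought the
narrowest ones with which a connected network can always be built. But every
relay delays a message, and your customers want to know how many hops they
should expect in the worst case. What can you promise them?

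Let us make this precise. A \emph{wedge} is a closed convex region bounded by
two rays with a common apex. Let $P$ be a finite set of points in the plane,
and let each $p\in P$ be the apex of a wedge $W_p$. The \emph{wedge graph} has
vertex set $P$, and $p,q$ are adjacent if $p\in W_q$ and $q\in W_p$. We write
$\angle ABC$ for the wedge with apex $B$ spanned by $A$ and $C$, and $\ma ABC$
for its angle.

Carmi, Katz, Lotker, and Ros\'en~\cite{CKLR} proved that wedges of angle
$\frac{\pi}{3}$ can always be directed so that the wedge graph is connected,
and that no smaller angle will do. The existence of such wedges also follows
from work of Aichholzer et al.~\cite{A+} on plane spanning trees with a large
angle at every vertex. Ackerman, Gelander, and Pinchasi~\cite{AGP} used their
Ice-Cream Lemma to obtain, with the same angle, a path of length $2$ that
dominates the graph, and hence diameter at most $4$. Later work has treated
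wider wedges of bounded range and short spanning trees (see, for example,
\cite{AK,AKM}). As far as we know, $4$ has remained the best bound on the
diameter for the angle $\frac{\pi}{3}$. We replace it by the optimal one.

\begin{theorem}\label{thm:main}
For every set $P$ of $n\ge 3$ points in the plane there are $n$ wedges of angle
$\frac{\pi}{3}$, with apexes at the points of $P$, whose wedge graph has
diameter at most $3$. Moreover, the graph contains a path of length $2$ such
that every other vertex is adjacent to a vertex of the path.
\end{theorem}

No general position assumption is needed. The first part of the next theorem
shows that the bound $3$ is best possible, even for considerably wider wedges.

\begin{theorem}\label{thm:two}
{\rm (a)} For every $\alpha<\frac{\pi}{2}$ and every $n\ge5$ there is a set of
$n$ points on which no wedges of angle $\alpha$ give diameter at most $2$.

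{\rm (b)} On every finite set of points in the plane there are wedges of angle
$\frac{2\pi}{3}$ that give diameter at most $2$.
\end{theorem}

Thus the best diameter that can be guaranteed is exactly $3$ for
$\frac{\pi}{3}\le\alpha<\frac{\pi}{2}$ and exactly $2$ for
$\frac{2\pi}{3}\le\alpha<\pi$. In between it is $2$ or $3$, and we do not know
where it changes.

As in~\cite{AGP}, we cover $P$ by the wedges of a few points and direct the
other points toward them. However, the construction in~\cite{AGP} provides a
spanning tree, and no tree can prove Theorem~\ref{thm:main}. On the vertices of
a regular pentagon, a wedge of angle $\frac{\pi}{3}$ contains at most two
vertices besides its apex, so a wedge graph of diameter at most $3$ has to be a
$5$-cycle. The pentagram is such a cycle, and our main tool says that cycles
like it are all that one ever needs.

We say that a point $p$ \emph{sees} a set if the set lies in a wedge of angle
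$\frac{\pi}{3}$ with apex $p$. A finite set is \emph{generic} if no three of
its points are collinear, no distance occurs twice, and no three points form an
angle of $\frac{\pi}{3}$ or $\frac{\pi}{2}$.

\begin{lemma}[Pentagram Lemma]\label{lem:pent}
Let $P$ be a generic set of at least three points. There are two points
$A,B\in P$ and wedges $W_A\ni B$ and $W_B\ni A$ of angle $\frac{\pi}{3}$, with
apexes $A$ and $B$, such that the following holds for
$R=P\setminus(W_A\cup W_B)$. Either $R$ is empty, or there are a point
$C\in (P\cap W_A)\setminus\{A,B\}$ and, for each $r\in R$, a \emph{partner}
$s(r)\in (P\cap W_B)\setminus\{A,B,C\}$ such that
\begin{enumerate}
\item[\rm (i)] $C$ sees $\{A\}\cup R$;
\item[\rm (ii)] each partner $s$ sees $\{B\}\cup\{r\in R: s(r)=s\}$;
\item[\rm (iii)] each $r\in R$ sees $\{C,s(r)\}$.
\end{enumerate}
\end{lemma}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
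\coordinate (A) at (-1.62,0);
\coordinate (B) at (1.62,0);
\coordinate (C) at (1,1.9);
\coordinate (S) at (-1,1.9);
\coordinate (R) at (0,-1.18);
\draw[very thick] (C)--(A)--(B);
\draw[dashed] (B)--(S)--(R)--(C);
\foreach \p in {A,B,C,S,R} \fill (\p) circle (2pt);
\node[left] at (A) {$A$};
\node[right] at (B) {$B$};
\node[above right] at (C) {$C$};
\node[above left] at (S) {$s(r)$};
\node[below] at (R) {$r$};
\end{tikzpicture}
\caption{The cycle through a point $r$ that is missed by $W_A$ and $W_B$.}
\label{fig:pent}
\end{figure}

See Figure~\ref{fig:pent}. In the next section we deduce
Theorem~\ref{thm:main} from the lemma. The lemma is proved in
Section~\ref{sec:lemma}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.
From now on angles are written in degrees.

\section{Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:pent}}
\label{sec:main}

Suppose first that $P$ is generic, and take $W_A$ and $W_B$ from
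Lemma~\ref{lem:pent}. If $R\neq\emptyset$, give $C$, the partners, and the
points of $R$ the wedges described in (i), (ii), and (iii), respectively. No
point receives two wedges, since $C$ and the partners are not in $R$. Each
remaining point lies in $W_A$ or in $W_B$, and we give it a wedge that contains
$A$ or $B$ accordingly.

Now $A$ and $B$ are adjacent, and every other point outside $R$ is adjacent to
one of them. So two points outside $R$ are at distance at most $3$. A point
$r\in R$ is at distance at most $2$ from $A$, through $C$, and at distance at
most $2$ from $B$, through $s(r)$. It is therefore at distance at most $3$ from
every point outside $R$. Finally, any two points of $R$ have the common
neighbor $C$. The path $CAB$ dominates the graph. If $R$ is empty, then the
edge $AB$ already dominates the graph, and any third point extends it to a path
of length $2$.

An arbitrary set $P$ is a limit of generic sets $P_1,P_2,\dots$, which we label
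in the same way as $P$. Direct the wedges on each $P_k$ as above. Along a
subsequence the labeled wedge graph is constant and the direction of every
wedge converges. Wedges are closed, so each edge of this graph is also an edge
of the wedge graph of the limiting wedges on $P$. Both assertions of the
theorem survive the addition of edges.
\bbox

\section{Proof of the ``Pentagram Lemma''}\label{sec:lemma}

Choose three points of $P$ whose smallest mutual distance is as large as
possible, and let $X,Y$ be the closest two of them. Take coordinates in which
$X=(0,0)$ and $Y=(1,0)$. Two points are \emph{far} from each other if their
distance exceeds $1$, and \emph{near} otherwise. By our choice,
\emph{no three points of $P$ are pairwise far}, while the set
\[
\cZ=\{p\in P:\ p\text{ is far from both $X$ and $Y$}\}
\]
is not empty. We will constantly use three facts about points of $P$.
\begin{enumerate}
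\item[(F1)] If $q$ and $q'$ are far from $p$, then $\ma qpq'\le60\dg$.
\item[(F2)] If $q$ is far from $p$ and $\ma qpr>60\dg$, then $r$ is near $p$
and $\ma pqr<60\dg$.
\item[(F3)] Let $r$ be near $p$. If $|pq|>2/\sqrt3$, then $\ma pqr<60\dg$. If
$|pq|>\sqrt2$, then $\ma pqr<45\dg$.
\end{enumerate}
An angle larger than $60\dg$ is never opposite a shortest side of a triangle.
So if (F1) failed, then $p,q,q'$ would be pairwise far. In (F2), $r$ is near
$p$ by (F1). Hence $\ma pqr<\ma prq$, and these two angles add up to less than
$120\dg$. Fact (F3) holds because $\ma pqr$ is acute and its sine is at most
$1/|pq|$.

A point is \emph{upper} or \emph{lower} according to its side of the line $XY$.
For an upper point $p$ put $x(p)=\ma YXp$ and $y(p)=\ma XYp$. For a lower point
take the negatives of these angles, and put $x(Y)=y(X)=0$. We write $X[u,v]$
for the wedge with apex $X$ on which $u\le x\le v$, and we define $Y[u,v]$
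similarly. Note that a point $p$ with $x(p)>60\dg$ either belongs to $\cZ$, or
is near $X$ and satisfies $y(p)\le 90\dg-x(p)/2<60\dg$.

The following claim is our main source for condition (iii). It also holds with
the roles of $X$ and $Y$ exchanged.

\begin{claim}\label{cl:gap}
Let $r,s\in P$ be upper points with $x(s)\le60\dg$, $x(r)>x(s)+60\dg$, and
$y(s)>y(r)$. Then $\ma Yrs\le60\dg$.
\end{claim}

\noindent{\bf Proof.}
The quadrilateral $XYsr$ is convex. Let $\lambda,\beta,\delta$ be the angles of
the triangle $Xrs$ at $X,r,s$, and suppose that $\ma Yrs>60\dg$. Then
$\lambda$ and $\beta$ exceed $60\dg$, so both are less than $120\dg$, and
$\delta<60\dg$. We have
\[
\ma XrY=\beta-\ma Yrs<\beta-60\dg<60\dg<x(r),
\]
and therefore $|Yr|>|XY|=1$. Also,
\[
120\dg>\ma XYr=180\dg-x(s)-\lambda-\ma XrY>180\dg-\lambda-\beta=\delta .
\]
By the law of sines,
\[
1=|Xr|\,\frac{\sin\ma XrY}{\sin\ma XYr}<|Xr|\,\frac{\sin\lambda}{\sin\delta}=|rs| .
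\]
So both $Y$ and $s$ are far from $r$, contrary to (F1).
\bbox

\medskip
We distinguish two cases, according to the shapes of the triangles $XYZ$ with
$Z\in\cZ$. In each of these triangles $XY$ is the shortest side.

\bigskip
\noindent{\bf Case 1:} \emph{One of these triangles is obtuse.}

We may assume that the obtuse angle is at $X$. Choose $Z\in\cZ$ with $\ma YXZ$
largest, and assume that $Z$ is upper. Then $|YZ|>\sqrt2$. Call the side of the
line $YZ$ that contains $X$ \emph{inner}, and the other side \emph{outer}.

Among the inner points that are far from $Z$ (one of them is $X$), let $b$
maximize $\ma YZb$. As no three points are pairwise far, $b$ is near both $X$
and $Y$, and so $\ma YZb<45\dg$ by (F3). Let $W_Z$ be the wedge of angle
$60\dg$ that is bounded by the ray $Zb$ and contains $Y$. By (F1) it contains
all the points that are far from $Z$. Consequently,
\begin{equation}\label{eq:45}
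\text{every $p\in P\setminus W_Z$ is near $Z$ and satisfies }\ma ZYp<45\dg .
\end{equation}

Let $Q$ be the set of inner points outside $W_Z$. If $Q$ is empty, let $W_Y$ be
the wedge of angle $60\dg$ on the outer side of the ray $YZ$. Then
$W_Y\cup W_Z$ covers $P$ and we are done. So assume that $Q\ne\emptyset$.

A point $q\in Q$ is separated from $Y$ by the line $XZ$. Moreover,
$\ma ZXq<90\dg$, because $|Zq|\le 1<|ZX|$. Thus
\begin{equation}\label{eq:ccw}
\text{the counterclockwise angle from $XY$ to $Xq$ lies in }
(x(Z),\,x(Z)+90\dg).
\end{equation}
In particular $\ma YXq>90\dg$, so $q$ is far from $Y$. Let $C\in Q$ maximize
$\ma ZYC$, and let $W_Y$ be the wedge of angle $60\dg$ that is bounded by the
ray $YC$ and contains $Z$. It contains $Q$. We verify the lemma with $A=Y$,
$B=Z$, and this $C$, assuming that $R\ne\emptyset$.

Let $r\in R$, and put $\varepsilon=\ma YZr$ and $\varepsilon'=\ma ZYr$. The
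point $r$ is outer, and hence upper by (\ref{eq:45}). Also by (\ref{eq:45}),
\[
60\dg<\ma CYr=\ma CYZ+\varepsilon'<90\dg .
\]
By (F2), $r$ is near $Y$ and $\ma YCr<60\dg$. All of $R$ lies on one side of
the line $YC$, so (i) holds. Since $r$ is near $Y$, we have
$\varepsilon<45\dg$, and therefore
\begin{equation}\label{eq:bZr}
60\dg<\ma bZr=\ma bZY+\varepsilon<90\dg .
\end{equation}

We next show that $C$ is near $X$. Put $m=|YZ|$ and $\rho=|Zr|$. Since
$|Yr|\le1$ and $\rho\le1\le m^2-1$,
\[
\cos\varepsilon\ge\frac{\rho^2+m^2-1}{2\rho m}\ge\frac m2 .
\]
If $x(Z)\ge150\dg$, then $m>2\cos15\dg$ and $\varepsilon<15\dg$, which
contradicts (\ref{eq:bZr}). Hence $x(Z)<150\dg$. If $C$ were far from $X$, it
would belong to $\cZ$, and by (F1) the angle in (\ref{eq:ccw}) for $q=C$ would
be less than $210\dg$. This would give $\ma YXC>x(Z)$, contrary to the choice
of $Z$.

Define $s(r)=b$ if $r$ is near $X$, and $s(r)=X$ otherwise. Both $b$ and $X$
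lie in $W_Z$ and differ from $Y,Z,C$. We have $\ma Zbr<60\dg$ by
(\ref{eq:bZr}) and (F2). If $r$ is far from $X$, then $\ma ZXr\le60\dg$ by
(F1). All of $R$ lies on the same side as $Y$ of each of the lines $Zb$ and
$ZX$. This proves (ii), and only (iii) remains.

\smallskip
\emph{Suppose that $r$ is far from $X$.} Then $x(Z)-60\dg\le x(r)\le 60\dg$,
the upper bound holding because $r\notin\cZ$. If $C$ is lower, then
(\ref{eq:ccw}) gives $120\dg<\ma rXC<150\dg$, and so $\ma XrC<60\dg$. If $C$ is
upper, then $y(C)<45\dg$, $y(r)>y(C)+60\dg$, and $x(C)>x(r)$. Now
Claim~\ref{cl:gap}, with $X$ and $Y$ exchanged, gives $\ma XrC\le60\dg$.

\smallskip
\emph{Suppose that $r$ is near $X$.} We first show that $b$ and $C$ lie inside
the circle $\Gamma$ through $Y,r,Z$. Let $h(p)$ be $|Xp|^2-1$ minus the power
of $p$ with respect to $\Gamma$. This function is affine, and $h(Y)=0$,
$h(Z)>0$, $h(r)\le0$. Let $p$ be $b$ or $C$. Both $p$ and $r$ are near $X$, so
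$|y(p)|,|y(r)|<90\dg$, and $y(p)<y(Z)<y(r)$. Hence $Z-Y$ is a positive
combination of $p-Y$ and $r-Y$. It follows that $h(p)>0$, so the power of $p$
is less than $|Xp|^2-1\le0$, as claimed.

The points $b$ and $Y$ are on the same side of the chord $Zr$, and $C$ and $Z$
are on the same side of the chord $Yr$. Therefore $\ma Zbr>\varepsilon'$ and
$\ma YCr>\varepsilon$. The triangles $Zbr$ and $YCr$ then give
\[
\ma Zrb<120\dg-\varepsilon',\qquad \ma YrC<120\dg-\varepsilon .
\]
Since $\ma ZrY=180\dg-\varepsilon-\varepsilon'$, the point $C$ lies in
$\angle ZrY$, and $\ma ZrC>60\dg-\varepsilon'$. The ray $Zb$ passes between $r$
and $C$. But $b$ is not in the triangle $ZrC$, because $r$ and $C$ are near $Z$
and $b$ is not. Hence $\ma ZrC<\ma Zrb$, and
\[
\ma Crb=\ma Zrb-\ma ZrC<60\dg .
\]
This proves (iii) and completes Case 1.

\bigskip
\noindent{\bf Case 2:} \emph{All of these triangles are acute.}

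Now every $Z\in\cZ$ satisfies $45\dg<\ma YXZ,\,\ma XYZ<90\dg$. Fix
$Z_0\in\cZ$, and assume that it is upper. A point that is far from $X$ or from
$Y$ must be near $Z_0$. The unit disk about $Z_0$ misses $X$ and $Y$, and its
center projects into the segment $XY$. So the part of this disk below the line
$XY$ lies in the disk with diameter $XY$. We conclude that
\emph{every lower point is near both $X$ and $Y$}. In particular, the first
coordinate of every lower point is between $0$ and $1$.

Let $w$ minimize $x$ among the points far from $X$, and let $w'$ minimize $y$
among the points far from $Y$. Put $\omega=x(w)>0$ and $\omega'=y(w')>0$. By
(F1), the points far from $X$ lie in $X[\omega,\omega+60\dg]$, and the points
far from $Y$ lie in $Y[\omega',\omega'+60\dg]$.

A point $p$ with $x(p)>90\dg$ is not in $\cZ$, and it satisfies
$|Yp|\cos y(p)>1$. This gives the following fact, which also holds with
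$X,x,\omega$ and $Y,y,\omega'$ exchanged.
\begin{enumerate}
\item[(F4)] If $x(p)>90\dg$, then $p$ is near $X$ and far from $Y$, and
$\omega'\le y(p)<45\dg$. If in addition $\omega'>30\dg$, then
$|Yp|>2/\sqrt3$.
\end{enumerate}
By symmetry we assume from now on that $\omega\le\omega'$.

\bigskip
\noindent{\bf Case 2a:} \emph{Some point $Z\in P$ satisfies $x(Z)>90\dg$ and
$\ma XwZ>60\dg$.}

Choose such a $Z$ with $x(Z)$ largest. By (F2), $x(Z)\le\omega+60\dg$. Hence
$\omega'\ge\omega>30\dg$, and (F4) gives $|YZ|>2/\sqrt3$. Let $W_Z$ be the
wedge of angle $60\dg$ bounded by the ray $ZY$ on the side of $X$, and let
$W_Y=Y[\omega',\omega'+60\dg]$, which contains $Z$. Take $A=Z$ and $B=Y$, and
assume that $R\neq\emptyset$.

A point $p$ with $y(p)<\omega'$ is near $Y$ and lies on the same side of the
line $YZ$ as $X$. So it is in $W_Z$ by (F3). In particular $X\in W_Z$. Every
$r\in R$ therefore has $y(r)>\omega'+60\dg>90\dg$, and by (F4),
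\[
\omega\le x(r)<45\dg,\qquad |Xr|>2/\sqrt3 .
\]

Suppose that $Z\ne w'$. Take $C=X$, and $s(r)=w'$ for all $r\in R$. Condition
(i) holds because $Z$ and $R$ lie in $X[\omega,\omega+60\dg]$. Condition (ii)
follows from (F2), since $y(r)>y(w')+60\dg$ for all $r\in R$. As
$y(w')\le y(Z)<45\dg$, the point $w'$ is not in $\cZ$, so it is near $X$. Thus
(iii) follows from (F3).

Suppose now that $Z=w'$. We claim that no $p\in P$ has $x(p)>x(Z)$. By (F4),
such a $p$ is near $X$ and has $y(p)>y(Z)$, so $Z$ is inside the triangle
$XYp$. The point $w$ is outside this triangle, being far from $X$, and
$x(w)<x(Z)$. Hence $Z$ is inside the triangle $Xwp$. This gives
$\ma Xwp>\ma XwZ>60\dg$, contrary to the choice of $Z$.

In this situation we use a different pair of wedges. Fix $r\in R$. Let
$W_X=X[\omega,\omega+60\dg]$, which contains $r$, and let $W_r$ be the wedge of
angle $60\dg$ bounded by the ray $rX$ on the side of $Y$. By the claim just
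proved, a point $p\in P$ outside $W_X$ has $x(p)<\omega$. It is near $X$ and
lies on the same side of the line $Xr$ as $Y$, so it is in $W_r$ by (F3). Thus
$W_r\cup W_X$ covers $P$, and the lemma holds with $A=r$ and $B=X$.

\bigskip
\noindent{\bf Case 2b:} \emph{Every $p\in P$ with $x(p)>90\dg$ satisfies
$\ma Xwp\le60\dg$.}

Call an upper point $p$ \emph{clear} if no $q\in P$ on the same side of the
line $Xp$ as $Y$ satisfies both $\ma pXq>60\dg$ and $\ma Xpq>60\dg$. By (F2),
every point that is far from $X$ is clear. Put
$\theta=\min\{90\dg,\omega+60\dg\}$. Call $p\in P$ a \emph{candidate} if
either $p\in\cZ$, or
\[
p\text{ is near $X$},\qquad 60\dg<x(p)\le\theta,\qquad
\ma XpY<60\dg,\qquad p\text{ is clear}.
\]
Let $Z$ be the candidate with $x(Z)$ largest. Whichever kind of candidate it
is, $Z$ is clear, and
\[
45\dg<x(Z)\le\theta,\qquad y(Z)<90\dg,\qquad \gamma:=\ma XZY<60\dg .
\]
By the choice of $Z$, every point $p$ with $x(p)>\max\{x(Z),60\dg\}$ is near
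$X$.

\begin{claim}\label{cl:wedges}
There are wedges $W_Z\supseteq\{X,Y\}$ and $W_Y\ni Z$ of angle $60\dg$, with
apexes $Z$ and $Y$, such that for every $p\in P\setminus W_Z$:
\begin{enumerate}
\item[\rm (a)] if $x(p)>x(Z)$, then $p\in W_Y$;
\item[\rm (b)] if $x(p)<x(Z)$, then $x(p)>0$ and $x(p)\ge x(Z)-60\dg$.
\end{enumerate}
\end{claim}

\noindent{\bf Proof.}
The triangle $XYZ$ is acute, so $\angle XZY$ contains all the lower points.
Hence $x(p)>0$ for every $p\in P\setminus W_Z$, as soon as $W_Z$ contains $X$
and $Y$.

Suppose that $y(Z)<60\dg$, so that $x(Z)>60\dg$. Let $W_Z$ be bounded by the
ray $ZX$ and contain $Y$, and let $W_Y=Y[0,60\dg]$. A point with $x(p)>x(Z)$ is
near $X$, so $y(p)<60\dg$. This proves (a). Part (b) holds because $Z$ is
clear.

Suppose that $y(Z)>60\dg$, so that $Z\in\cZ$. Let $W_Y=Y[y(Z)-60\dg,y(Z)]$.
Consider a point $p\notin W_Y$ with $x(p)>x(Z)$. If $y(p)>y(Z)$, then both
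$\ma XZp$ and $\ma YZp$ are at least $180\dg-\gamma$. So $p$ is farther than
$Z$ from both $X$ and $Y$, and $p\in\cZ$, contrary to the choice of $Z$.
Therefore
\begin{equation}\label{eq:L}
\text{$p$ is on the same side of the line $YZ$ as $X$, and }\ma ZYp>60\dg .
\end{equation}
By (F2), any $p\in P$ that satisfies (\ref{eq:L}) is near $Y$, and
$\varphi:=\ma YZp<60\dg$. If $x(Z)<60\dg$, let $W_Z$ be bounded by the ray $ZY$
and contain $X$. Then (a) follows, and (b) is trivial.

Finally, suppose that both $x(Z)$ and $y(Z)$ exceed $60\dg$. Let $W_Z$ be
obtained by widening $\angle XZY$ by $y(Z)-60\dg$ beyond $X$ and by
$x(Z)-60\dg$ beyond $Y$. Its angle is $60\dg$, and it extends from the ray $ZY$
toward $X$ by the angle $120\dg-x(Z)$. Let $p$ satisfy (\ref{eq:L}). If
$p\notin W_Z$, then $\varphi>120\dg-x(Z)>\gamma$ and
$\ma ZpY<120\dg-\varphi<x(Z)<90\dg$. Then
\[
\frac{|Yp|}{|YZ|}=\frac{\sin\varphi}{\sin\ma ZpY}>
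\frac{\sin\gamma}{\sin x(Z)}=\frac1{|YZ|},
\]
although $p$ is near $Y$. So every point satisfying (\ref{eq:L}) lies in $W_Z$,
which proves (a). The same argument with $X$ and $Y$ exchanged shows that every
point with $x(p)<x(Z)-60\dg$ lies in $W_Z$. This proves (b).
\bbox

\medskip
Let $S=\{p\in P\setminus W_Z:\ x(p)<x(Z)\}$. If $S$ is empty, then
$W_Z\cup W_Y$ covers $P$ and we are done. Otherwise let $s_0$ minimize $x$ over
$S$, and put
\[
\xi=\min\{x(s_0),\omega\},\qquad W_X=X[\xi,\xi+60\dg].
\]
We have $\xi>0$ and $x(Z)-60\dg\le\xi<x(Z)$, so $W_X$ contains $Z$ and $S$.
Take $A=Z$, $B=X$, and $C=Y$. Every $r\in R$ has
\[
x(r)>\xi+60\dg\ge x(Z).
\]
Thus $r$ is near $X$, and $r\in W_Y$ by Claim~\ref{cl:wedges}(a). This proves
(i). It remains to find the partners.

\begin{claim}\label{cl:partner}
For every $r\in R$ there is an $s\in P$ with $\xi\le x(s)<45\dg$,
$\ma Xsr\le60\dg$, and $\ma Yrs\le60\dg$.
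\end{claim}

Such an $s$ lies in $W_X$ and differs from $X,Y,Z$, and all of $R$ lies on one
side of the line $Xs$. So Claim~\ref{cl:partner} gives (ii) and (iii).

\medskip
\noindent{\bf Proof.}
\emph{Suppose that $x(r)>\theta$.} We show that $s=w$ works. First,
$\omega<45\dg$. Indeed, if $\omega>30\dg$, then $x(r)>90\dg$, and (F4) gives
$\omega\le\omega'<45\dg$.

If $x(r)>\omega+60\dg$, then $\ma Xwr<60\dg$ by (F2). The point $w$ is far from
$X$, so it is outside the triangle $XYr$, and $y(w)>y(r)$. Hence
$\ma Yrw\le60\dg$ by Claim~\ref{cl:gap}. Otherwise
$90\dg<x(r)\le\omega+60\dg$, and $\ma Xwr\le60\dg$ is the assumption of
Case~2b. Now $\omega'\ge\omega>30\dg$, so $|Yr|>2/\sqrt3$ by (F4). Since
$x(w)<45\dg$, the point $w$ is not in $\cZ$, so it is near $Y$. Hence
$\ma Yrw<60\dg$ by (F3).

\smallskip
\emph{Suppose that $x(r)\le\theta$.} Then $\xi=x(s_0)<30\dg$ and
$\ma s_0Xr>60\dg$. We first check that
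\begin{equation}\label{eq:s0}
\ma Yrs_0\le60\dg\qquad\text{and}\qquad \ma XrY<\max\{60\dg,\ma Xrs_0\}.
\end{equation}
If $y(s_0)>y(r)$, this follows from Claim~\ref{cl:gap} and the convexity of
$XYs_0r$. If $y(s_0)<y(r)$, then $s_0$ is inside the triangle $XYr$. So is $Z$,
because $s_0\notin\angle XZY$ implies $y(Z)<y(s_0)$. Hence
$\ma Yrs_0<\ma XrY<\gamma<60\dg$, and (\ref{eq:s0}) holds again.

If $\ma Xs_0r\le60\dg$, we can take $s=s_0$. Otherwise $\ma Xrs_0<60\dg$, and
so $\ma XrY<60\dg$ by (\ref{eq:s0}). As $x(r)>x(Z)$, the point $r$ is not a
candidate, and the only possible reason is that it is not clear. Thus there is
a $q\in P$, on the same side of the line $Xr$ as $Y$, with $\ma rXq>60\dg$ and
$\ma Xrq>60\dg$. In particular $\ma Xqr<60\dg$ and $x(q)<30\dg$.

We claim that $x(q)\ge\xi$. Suppose not. Since
$\ma Xrs_0<\ma Xrq$, the point $s_0$ is then inside the triangle $Xrq$. Measure
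directions counterclockwise from the ray $XY$. The direction from $s_0$ to $q$
lies between the direction from $r$ to $q$, which exceeds $x(r)-120\dg$, and
the direction $x(q)$ from $X$ to $q$. So it belongs to the interval
$(x(Z)-120\dg,\,30\dg)$. On the other hand, $W_Z$ consists of the rays from $Z$
with directions in an interval $[\psi-60\dg,\psi]$. As it contains $X$ and $Y$,
\[
-90\dg<-y(Z)\le\psi\le x(Z)-120\dg .
\]
Let $\ell$ be the line through $Z$ with direction $\psi$. The point $s_0$ is
outside $W_Z$ and on the same side of the line $XZ$ as $Y$, so it is strictly
above $\ell$. The direction from $s_0$ to $q$ lies in $(\psi,\psi+180\dg)$, so
$q$ is strictly above $\ell$ as well. But $W_Z$ lies on or below $\ell$. Thus
$q\in S$, contrary to the choice of $s_0$.

Hence $\xi\le x(q)<30\dg$. Since $\ma Xrq>\ma XrY$, we have $y(q)>y(r)$, and
Claim~\ref{cl:gap} gives $\ma Yrq\le60\dg$. So $s=q$ works.
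\bbox

\medskip
This completes Case 2b and the proof of Lemma~\ref{lem:pent}.
\bbox

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\noindent{\bf Proof of (a).}
Take the corners of a square $EFGH$ and $n-4$ \emph{inner} points on the
diagonal $EG$. Place the inner points so close to the center that, from each of
them, the rays to $F$ and to $H$ make angles larger than $\alpha$ with each
other and with both directions of $EG$. Suppose that some wedges of angle
$\alpha$ give diameter at most $2$. Since $\alpha<90\dg$, no corner is adjacent
to both of the corners that share a side with it.

An inner point adjacent to $F$ has no other neighbor. This would force $F$ to
be adjacent to both $E$ and $G$. So no inner point is adjacent to $F$, and
likewise none is adjacent to $H$. An inner point is adjacent to at most one of
$E$ and $G$. It can reach $F$ and $H$ in two steps only through that corner,
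which must then be adjacent to both. This is a contradiction.

By the limit argument of Section~\ref{sec:main}, every sufficiently small
perturbation of this set is also an example. In particular, there are examples
in general position.
\bbox

\medskip
\noindent{\bf Proof of (b).}
By the same limit argument we may assume that $P$ is generic. Let $UV$ be an
edge of its convex hull. Split the other points $p$ into three sets
$P_1,P_2,P_3$, according to whether $\ma VUp$ lies in $(0,60\dg]$,
$(60\dg,120\dg]$, or $(120\dg,180\dg)$. Assign wedges of angle $120\dg$ as
follows. The wedges at $U$ and $V$ are bounded by the rays $UV$ and $VU$ and
lie on the side of $P$. The wedge at $p\in P_1$ is bounded by the ray $pU$ and
lies on the side away from $V$. The wedge at $p\in P_2\cup P_3$ is bounded by
the ray $pU$ and lies on the side of $V$.

Clearly $U$ is adjacent to $V$ and to all of $P_1\cup P_2$. If a triangle has
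an angle larger than $60\dg$ at $U$, then its other two angles are less than
$120\dg$. Applied to the triangles $UVp$, this shows that $V$ is adjacent to
all of $P_2\cup P_3$. Applied to the triangles $Upq$ with $p\in P_1$ and
$q\in P_3$, it shows that every point of $P_1$ is adjacent to every point of
$P_3$. Any other pair of points either avoids $P_3$ and is joined through $U$,
or avoids $P_1$ and is joined through $V$.
\bbox

\paragraph{Remarks.}
For a generic set, the wedges of Theorem~\ref{thm:main} can be computed in
$O(n^{4/3}\,\mathrm{polylog}\,n)$ time. Agarwal, Overmars, and
Sharir~\cite{AOS} find, within this bound, three of $n$ given points in the
plane whose smallest mutual distance is largest. The rest of the construction
takes linear time, except for deciding in Case 2b which points $p$ with
$60\dg<x(p)\le\theta$ are clear, and finding a point $q$ for each one that is
not. For a given $p$, this asks for a point beyond a given line among the
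points with $x(q)<x(p)-60\dg$. Inserting the points into a convex hull in
increasing order of $x$ answers all these queries in $O(n\log n)$ time. The
algorithm of~\cite{AGP} for diameter $4$ is faster: it takes $O(n\log h)$ time,
where $h$ is the number of vertices of the convex hull. We do not know whether
diameter $3$ can be obtained as quickly.

By the limit argument once more, there is a smallest angle that guarantees
diameter $2$ for every finite set. Theorem~\ref{thm:two} places it between
$\frac{\pi}{2}$ and $\frac{2\pi}{3}$. Its exact value is the one quantity still
needed to know the optimal diameter for every angle.

\begin{thebibliography}{9}

\bibitem{AGP}
E.~Ackerman, T.~Gelander, and R.~Pinchasi,
Ice-creams and wedge graphs,
\emph{Comput. Geom.} 46 (2013), 213--218; arXiv:1106.0855.

\bibitem{AOS}
P.~K. Agarwal, M.~Overmars, and M.~Sharir,
Computing maximally separated sets in the plane,
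\emph{SIAM J. Comput.} 36 (2006), 815--834.

\bibitem{A+}
O.~Aichholzer, T.~Hackl, M.~Hoffmann, C.~Huemer, A.~P\'or, F.~Santos,
B.~Speckmann, and B.~Vogtenhuber,
Maximizing maximal angles for plane straight-line graphs,
\emph{Comput. Geom.} 46 (2013), 17--28; arXiv:0705.3820.

\bibitem{AK}
R.~Aschner and M.~J. Katz,
Bounded-angle spanning tree: modeling networks with angular constraints,
\emph{Algorithmica} 77 (2017), 349--373.

\bibitem{AKM}
R.~Aschner, M.~J. Katz, and G.~Morgenstern,
Symmetric connectivity with directional antennas,
\emph{Comput. Geom.} 46 (2013), 1017--1026; arXiv:1108.0492.

\bibitem{CKLR}
P.~Carmi, M.~J. Katz, Z.~Lotker, and A.~Ros\'en,
Connectivity guarantees for wireless networks with directional antennas,
\emph{Comput. Geom.} 44 (2011), 477--485.

\end{thebibliography}

\end{document}
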